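\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=650pt,textwidth=16.5cm]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\tilde{M}_1}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}

\begin{document}

\title[Interacting volatilities]{Large deviations for diffusions interacting through their volatilities: a Dawson--G\"artner theorem and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Dawson and G\"artner gives a large deviation principle for nondegenerate mean-field diffusions with continuous coefficients, provided that the particles interact only through the drift. We ask whether it remains true when the diffusion matrix $a$ also depends on the empirical measure. For uniformly elliptic $a$ that are Lipschitz in the space variable, we prove the process level principle whenever $\dv a$ depends continuously on the measure. No modulus of continuity in the measure is needed, and the McKean--Vlasov equation may have a continuum of solutions. We then show that the condition on $\dv a$ cannot be dropped: there is a uniformly elliptic coefficient, Lipschitz in space and H\"older in the measure, for which no large deviation principle holds, whatever the rate function.
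\end{abstract}

\maketitle

\section{Introduction}

This paper concerns systems of diffusions on $\rr^d$ of the form
\begin{equation}\label{SDE}
\dd X_i(t)=b(t,X_i(t),\rho^n(t))\,\dd t+a(t,X_i(t),\rho^n(t))^{1/2}\,\dd W_i(t),\quad i=1,\ldots,n,
\end{equation}
where $W_1,\ldots,W_n$ are independent Brownian motions and $\rho^n(t)=\frac1n\sum_{i}\delta_{X_i(t)}$. Our interest is in coefficients that are merely continuous in the measure, and above all in the dependence of the symmetric matrix $a$ on it.

\medskip

We fix $T>0$ and some notation. For a separable Banach space $E$, let $\MM(E)$ be the space of probability measures $\mu$ on $E$ with finite first moment $|\mu|_1$, with the $1$-Wasserstein distance $d_1$. We regard $\rho^n=\frac1n\sum_i\delta_{X_i}$ as an element of $\mathcal X=\MM(C([0,T],\rr^d))$. A \emph{flow} is a continuous path $m$ in $\MM(\rr^d)$, and we write $b_m(t,x)=b(t,x,m(t))$, $a_m(t,x)=a(t,x,m(t))$. The marginals $\gamma(t)$ of any $\gamma\in\mathcal X$ form a flow. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$, and we put $|v|_a^2=v\cdot a^{-1}v$ and $(\dv a)_j=\sum_k\partial_{x_k}a_{jk}$.

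\begin{asmp}\label{A1}
The functions $b$, $a$ are continuous on $[0,T]\times\rr^d\times\MM(\rr^d)$ and, for some $L<\infty$,
\[
|b(t,x,\mu)|\le L(1+|x|+|\mu|_1),\quad L^{-1}\mathrm{Id}\le a\le L\,\mathrm{Id},\quad |a(t,x,\mu)-a(t,y,\mu)|\le L|x-y|.
\]
The initial positions are deterministic, and $\rho^n(0)$ converges in $\MM(\rr^d)$ to a measure $\lambda$ with finite second moment.
\end{asmp}

\begin{asmp}\label{A2}
The map $(t,\mu)\mapsto\dv a(t,\cdot,\mu)$ is continuous with values in $L^1_{\mathrm{loc}}(\rr^d,\rr^d)$.
\end{asmp}

Assumption \ref{A1} already makes this map weakly continuous. Assumption \ref{A2} holds, for instance, if $\nabla_xa$ is jointly continuous, and in particular if $a$ does not depend on $x$. Under Assumption \ref{A1} the system \eqref{SDE} has a weak solution, unique in law (see \cite{SV}). The same is true, for each $\gamma\in\mathcal X$, of the frozen equation
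\[
\dd X(t)=b(t,X(t),\gamma(t))\,\dd t+a(t,X(t),\gamma(t))^{1/2}\,\dd W(t),\quad X(0)\sim\lambda,
\]
whose law we call $P^\gamma$. Our results are as follows.

\begin{thm}[Large deviation principle]\label{LDP}
Under Assumptions \ref{A1} and \ref{A2}, the empirical measures $\rho^n$ obey a large deviation principle on $\mathcal X$ at scale $n$, with the good rate function
\[
J(\gamma)=H(\gamma\,|\,P^\gamma)\ \text{ if }\gamma(0)=\lambda,\qquad J(\gamma)=\infty\ \text{ otherwise}.
\]
\end{thm}

By contraction we obtain the action functional of Dawson and G\"artner.

\begin{cor}[Flows of marginals]\label{DGcor}
Under the same assumptions, the flows $\rho^n(\cdot)$ obey a large deviation principle on $C([0,T],\MM(\rr^d))$ with the good rate function
\[
I(m)=\inf_v\frac12\int_0^T\!\!\int|v(t,x)|^2_{a_m(t,x)}\,m(t,\dd x)\,\dd t,
\]
where $v$ ranges over the vector fields for which $\partial_tm=\frac12\nabla^2\!:\!(a_mm)-\dv((b_m+v)m)$ in the sense of distributions. Here $I(m)=\infty$ if $m(0)\ne\lambda$.
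\end{cor}

\begin{cor}[Law of large numbers]\label{LLN}
Under the same assumptions, the set $\mathcal Z\subset\mathcal X$ of laws of solutions to the McKean--Vlasov equation
\begin{equation}\label{MV}
\dd X(t)=b(t,X(t),\mathcal L(X(t)))\,\dd t+a(t,X(t),\mathcal L(X(t)))^{1/2}\,\dd W(t),\quad X(0)\sim\lambda,
\end{equation}
is nonempty and compact. For an open set $G$, the probability $\pp(\rho^n\notin G)$ is exponentially small if $G\supset\mathcal Z$, and $\frac1n\log\pp(\rho^n\in G)\to0$ if $G$ meets $\mathcal Z$. Thus $\rho^n$ converges exponentially fast to a deterministic limit if and only if $\mathcal Z$ is a single point.
\end{cor}

The set $\mathcal Z$ can be large. Take $d=1$, $b=0$, $\lambda=\delta_0$ and $a=1+\min(1,\sqrt{y^+})$, where $y(t,\mu)=-t-2\log\max(e^{-T},\int\cos\dd\mu)$. Every solution of $y'=\min(1,\sqrt{y^+})$, $y(0)=0$, gives a centered Gaussian solution of \eqref{MV} with variance $t+y(t)$.

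\begin{thm}[Failure under continuity alone]\label{CE}
Let $d=1$ and $b=0$. There are initial positions and a coefficient $a(x,\mu)\in[1/2,3/2]$ satisfying Assumption \ref{A1}, with $a$ H\"older continuous in $\mu$ uniformly in $x$, such that neither $\rho^n$ nor $\rho^n(\cdot)$ obeys a large deviation principle at scale $n$ with any rate function.
\end{thm}

Limit points of $\rho^n$ solve \eqref{MV} under continuity and growth conditions, also when $a$ depends on the measure; see \cite{Ga}. Dawson and G\"artner \cite{DG} proved the large deviation principle in comparable generality when $a$ is nondegenerate and does \emph{not} depend on the measure. They compare \eqref{SDE} with independent particles by Girsanov's theorem, a method that has since been extended to singular drifts (see \cite{HHMT}). Once $a$ depends on the measure, the two laws are typically singular and this comparison is unavailable.

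For such systems, the best general result we know is that of Budhiraja, Dupuis and Fischer \cite{BDF}. It allows degenerate coefficients, but it assumes strong well-posedness of \eqref{SDE} and weak uniqueness for the \emph{controlled} McKean--Vlasov equation, for all square integrable controls. These hypotheses hold for Lipschitz coefficients, and under local Lipschitz conditions Fischer \cite{Fi} identified the rate function as $J$. In the example above, uniqueness fails already for the zero control. The case of interaction through ranks on the line is treated in \cite{DSVZ}, and a recent approach to the vanishing noise regime is in \cite{Pe}. For nonuniqueness in \eqref{MV} with H\"older diffusion coefficients, see \cite{BNP}. To our knowledge, it has remained open whether the theorem of \cite{DG} extends to continuous interactions in $a$. Theorem \ref{CE} shows that in general it does not, and Theorem \ref{LDP} shows that it does under Assumptions \ref{A1} and \ref{A2}.

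\medskip

Our starting point is the treatment of Bessel-like systems by Ichiba and Shkolnikov \cite{IS}, in which the volatility is free of the measure. To study the controlled limit equation of \cite{BDF}, they stop it when the control has spent a given energy, remove the control by Girsanov's theorem, and argue as for the uncontrolled equation. We apply this idea with the measure frozen, where it gives an entropy estimate (Proposition \ref{Gir}). The new step is to choose a feedback control under which the \emph{same} densities solve the Fokker--Planck equation \emph{whichever} flow is frozen in the coefficients. All solutions of the controlled equation are then close to the target, and there is no need for them to coincide.

Several other ingredients are borrowed. The control is built from Nelson's current and osmotic velocities \cite{Ne}, which are square integrable under a finite entropy condition, as in \cite{Fo}. Our quantitative form of this fact is proved like the energy estimates for hydrodynamic limits \cite{KL}. We also use Markovian projection as in \cite{Gy,BS} and, near time zero, a coupling of the kind introduced in \cite{Wa}.

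\medskip

Section 2.1 contains the entropy estimate and derives the two corollaries. Section 2.2 proves Theorem \ref{LDP}. In Section 3 we construct the coefficient of Theorem \ref{CE} and show that the system behaves differently along two subsequences.

\section{Large deviation principle}

\subsection{Proof of Corollaries \ref{DGcor} and \ref{LLN}}

We call a Borel matrix field $\alpha(t,x)$ \emph{admissible} if it is symmetric and satisfies the bounds imposed on $a$ in Assumption \ref{A1}. An \emph{$\alpha$-process with drift $\beta$} is a solution, on some filtered probability space, of
\[
\dd Y(t)=\beta(t)\,\dd t+\alpha(t,Y(t))^{1/2}\,\dd W(t),
\]
where $\beta$ is progressively measurable and $\int|\beta|^2\dd t<\infty$ a.s. We denote the canonical process on $\mathcal C_s=C([s,T],\rr^d)$ by $\omega$, and the law under $P$ of the path stopped at $\zeta$ by $P_\zeta$. Constants $C$ may change from line to line. We use two known facts.

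\smallskip

\noindent\textbf{(F)} (\cite{Fo}, \cite{Le}) Suppose that under $P$ the canonical process, in any dimension, is an It\^o process with drift $\beta$ and positive definite diffusion matrix $A$. If $H(Q|P)<\infty$, then under $Q$ it is an It\^o process with the same diffusion matrix and a drift $\beta+c$, where $\frac12\ev_Q\int|c|_A^2\,\dd t\le H(Q|P)$.

\smallskip

\noindent\textbf{(S)} (Superposition principle; \cite{Fig}, \cite[Theorem 2.5]{Tr}) Let $q$ be a weakly continuous path of probability measures solving $\partial_tq=\frac12\nabla^2\!:\!(\alpha q)-\dv(vq)$, with $\iint(|\alpha|+|v|)\,\dd q\,\dd t<\infty$. Then the martingale problem with diffusion matrix $\alpha(t,x)$ and drift $v(t,x)$ has a solution with marginals $q(t)$.

\begin{prop}\label{Gir}
Let $\alpha$ be admissible and let $Y$ be an $\alpha$-process on $[s,T]$ with drift $\beta$. Let $\beta'$ be a progressively measurable functional on $\mathcal C_s$ with $\int_s^T|\beta'(t,\omega)|^2\dd t<\infty$ for all $\omega$. Suppose that under $P$ the canonical process is an $\alpha$-process with drift $\beta'$ and the same initial law as $Y$. Then, for every stopping time $\zeta\le T$ of the canonical filtration,
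\begin{equation}\label{ent}
H(\mathcal L(Y)_\zeta\,|\,P_\zeta)\le\frac12\,\ev\int_s^{\zeta(Y)}|\beta(t)-\beta'(t,Y)|^2_{\alpha(t,Y(t))}\,\dd t.
\end{equation}
\end{prop}

\begin{proof}
By stopping earlier and using the lower semicontinuity of $H$, we may assume that $\int_s^\zeta|\beta'|^2\dd t$ is bounded. Put $\beta''=\beta'\mathbf 1_{\{t<\zeta\}}$. Since $\alpha^{1/2}$ is Lipschitz in $x$, the driftless equation is well posed. By Girsanov's theorem, there is exactly one law $P''$ of an $\alpha$-process with drift $\beta''$ and the given initial law. Continuing the canonical process under $P$ after $\zeta$ by the driftless equation shows that $P''_\zeta=P_\zeta$.

Let $\zeta_k=\zeta(Y)\wedge\inf\{t:\int_s^t|\beta|^2\ge k\}$. Let $Y^k$ equal $Y$ up to $\zeta_k$ and solve the driftless equation afterwards. The change of measure that turns the drift of $Y^k$ into $\beta''(t,Y^k)$ satisfies Novikov's condition and gives $Y^k$ the law $P''$. Hence
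\[
H(\mathcal L(Y^k)\,|\,P'')\le\frac12\,\ev\int_s^T|\beta(t)\mathbf 1_{\{t<\zeta_k\}}-\beta''(t,Y^k)|^2_{\alpha(t,Y^k(t))}\,\dd t.
\]
This exceeds the right side of \eqref{ent} by at most $C\,\pp(\zeta_k<\zeta(Y))$, which tends to $0$. Now stop the paths at $\zeta$ and use lower semicontinuity again.
\end{proof}

We now assume Theorem \ref{LDP} and deduce the corollaries.

\begin{proof}[Proof of Corollary \ref{DGcor}]
By the contraction principle, we must show that $I(m)$ is the infimum of $J(\gamma)$ over the $\gamma$ with flow $m$. If $J(\gamma)<\infty$, take $c$ from (F) and put $v(t,x)=\ev_\gamma[c(t)\,|\,\omega(t)=x]$. It\^o's formula and Jensen's inequality give $I(m)\le J(\gamma)$. Conversely, if $v$ has finite cost, (S) gives an $a_m$-process with drift $b_m+v$ and flow $m$. Its law $\gamma$ lies in $\mathcal X$, and by Proposition \ref{Gir} the cost of $v$ is at least $J(\gamma)$.
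\end{proof}

\begin{proof}[Proof of Corollary \ref{LLN}]
We have $J(\gamma)=0$ if and only if $\gamma=P^\gamma$, that is, $\gamma\in\mathcal Z$. The assertions follow from the two large deviation bounds, since a good rate function attains its infimum on every nonempty closed set.
\end{proof}

\subsection{Proof of Theorem \ref{LDP}}

We need two lemmas. The first is the usual compactness argument for controlled systems, as in \cite{BDF}. Fix $s\in[0,T)$ and $\nu\in\MM(\rr^d)$, and write $(\omega,\eta)$ for the canonical process on $\mathcal C_s^2$. For $\Pi\in\MM(\mathcal C_s^2)$, let $m$ be the flow of $\omega$ under $\Pi$ and set
\[
\mathcal E(\Pi)=\frac12\,\ev_\Pi\int_s^T|\dot\eta(t)|^2_{a_m(t,\omega(t))}\,\dd t,
\]
the integral being infinite unless $\eta$ is absolutely continuous. Let $\mathcal S_\nu$ be the set of $\Pi$ under which $\omega(s)\sim\nu$, $\eta(s)=0$, and
\[
\mathsf M(t)=\omega(t)-\omega(s)-\int_s^tb_m(r,\omega(r))\,\dd r-\eta(t)
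\]
is a martingale with covariation $\int_s^ta_m(r,\omega(r))\,\dd r$.

\begin{lemma}\label{comp}
(i) The function $\mathcal E$ is lower semicontinuous, and its sublevel sets in $\mathcal S_\nu$ are compact.

(ii) Let $X_1,\ldots,X_n$ solve \eqref{SDE} on $[s,T]$ with additional drifts $c_i$, where $\frac1n\sum_i\ev\int_s^T|c_i|^2\dd t$ is bounded in $n$. Suppose that $d_1(\rho^n(s),\nu)\le\delta_n$ a.s., for constants $\delta_n\to0$. Then the empirical measures $\Pi^n$ of the pairs $(X_i,\int_s^\cdot c_i\,\dd t)$ are tight in $\MM(\mathcal C_s^2)$, and every limit in law belongs a.s.\ to $\mathcal S_\nu$.
\end{lemma}

\begin{proof}
The quantity $\frac12\int|\dot\eta|^2_{a_m}\dd t$ is the supremum of $\int f\cdot\dd\eta-\frac12\int f\cdot a_m(t,\omega(t))f\,\dd t$ over $f\in C^1([s,T],\rr^d)$. It is therefore lower semicontinuous in $(\omega,\eta,m)$, and so $\mathcal E$ is lower semicontinuous.

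In (ii), let $\mathsf M_i$ be the martingale part of $X_i$ and $\Xi_i=1+|X_i(s)|+\|\mathsf M_i\|_\infty+\int|c_i|\,\dd t$. Gronwall's lemma gives $\|X_i\|_\infty\le C(\Xi_i+\frac1n\sum_j\Xi_j)$. With $i$ sampled uniformly, the variables $\Xi_i$ are uniformly integrable as $n$ varies. Hence so are their conditional expectations $\frac1n\sum_j\Xi_j$, and so are the $\|X_i\|_\infty$. The bounds on $b$, $a$ and $\int|c_i|^2$ control the moduli of continuity in probability. Thus the mean measures $\ev\Pi^n$ are tight and have uniformly integrable first moments, and the tightness of $\Pi^n$ follows by Markov's inequality. The same estimates give relative compactness in (i).

Finally, let $f\in C_c^\infty(\rr^d)$ and $s\le t<t'\le T$, and let $\Psi$ be a bounded continuous function of the path up to time $t$. The functional
\[
\Lambda(\Pi)=\ev_\Pi\Big[\Psi\Big(f(\mathsf M(t'))-f(\mathsf M(t))-\frac12\int_t^{t'}a_m(r,\omega(r)):\nabla^2f(\mathsf M(r))\,\dd r\Big)\Big]
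\]
is bounded and continuous. The martingale condition in $\mathcal S_\nu$ amounts to the vanishing of countably many such functionals, so $\mathcal S_\nu$ is closed. The $\mathsf M_i$ are orthogonal, whence $\ev[\Lambda(\Pi^n)^2]\le C/n$. This identifies the limits in (ii).
\end{proof}

The second lemma bounds the Fisher information of the marginals, with no regularity required of the initial law.

\begin{lemma}\label{Fish}
Let $\alpha$ be admissible, $0<s<t\le T$, and let $Y$ be an $\alpha$-process on $[0,t]$ whose drift satisfies $h:=t+\ev\int_0^t|\beta|^2\dd r<\infty$. Let $A$ be a Borel set of paths and $p=\pp(Y\in A)$. Then $\pp(Y\in A,\,Y(r)\in\dd x)$ has a density $q^A(r,x)$ for each $r\in(0,t]$. Moreover, $\nabla q^A=\xi q^A$ on $(s,t)\times\rr^d$ in the sense of distributions, where
\[
\int_s^t\!\!\int|\xi|^2q^A\,\dd x\,\dd r\le C\big(\sqrt p\,(1+\log(t/s))+h+\sqrt h\big)
\]
and $C$ depends only on $d$ and $L$.
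\end{lemma}

\begin{proof}
Let $P_x$ be the law of the $\alpha$-process with the bounded drift $\frac12\dv\alpha$, started at $x$. Its generator is $\frac12\dv(\alpha\nabla)$. For $F\in C_c^\infty((s,t)\times\rr^d,\rr^d)$, put $V=(2\dv F-|F|^2)/(8L)$. For $f\in H^1(\rr^d)$ and each fixed time,
\[
\int Vf^2=\frac1{8L}\int(-4fF\cdot\nabla f-|F|^2f^2)\le\frac1{2L}\int|\nabla f|^2\le\frac12\int\nabla f\cdot\alpha\nabla f.
\]
Suppose first that $\alpha$ is smooth with bounded derivatives. By the last inequality, the Feynman--Kac propagator with potential $V$ is a contraction of $L^2(\rr^d)$. By Nash's estimate \cite{Na}, $\omega(r)$ has a density bounded by $Cr^{-d/2}$ under $P_x$. Therefore
\begin{equation}\label{FK}
\ev_{P_x}\exp\Big(\int_s^tV(r,\omega(r))\,\dd r-\frac{|\omega(t)-x|}{\sqrt t}\Big)\le Cs^{-d/4}\big\|e^{-|\cdot|/\sqrt t}\big\|_{L^2}\le C(t/s)^{d/4}.
\end{equation}
For general $\alpha$, mollify in $(t,x)$. The coefficients converge boundedly and in $L^1_{\mathrm{loc}}$, and the uniform density bound lets us pass to the limit in the martingale problem. So the density bound and \eqref{FK} remain true.

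Let $Q=\mathcal L(Y)$ and $P=\int P_x\,\pp(Y(0)\in\dd x)$. Proposition \ref{Gir} gives $H(Q|P)\le Ch$. In particular, the densities exist. Assume $p>0$ and put $f=\dd Q/\dd P$. Since $-f\log f\le(1-f)^+$, Pinsker's inequality yields
\[
p\,H(Q(\cdot|A)\,|\,P)=\int_Af\log f\,\dd P+p\log(1/p)\le C(h+\sqrt h)+\sqrt p.
\]
Also, $\ev[\mathbf 1_A(Y)|Y(t)-Y(0)|]\le C\sqrt{pt(1+h)}$. The entropy inequality for $Q(\cdot|A)$, applied to the exponent in \eqref{FK}, now bounds $\iint(2\dv F-|F|^2)q^A$ by the quantity in the statement, uniformly in $F$. The Riesz representation theorem in $L^2(q^A\dd x\,\dd r)$ provides $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
Step 1 gives the upper bound. Steps 2 to 5 give the lower bound, and Assumption \ref{A2} enters only in Step 4.

\medskip

\noindent\textit{Step 1. Upper bound.} Take $s=0$. By (F) and Proposition \ref{Gir}, $J(\gamma)$ is the infimum of $\mathcal E(\Pi)$ over the $\Pi\in\mathcal S_\lambda$ with first marginal $\gamma$. Hence $J$ is good, by Lemma \ref{comp}(i).

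Let $F\subset\mathcal X$ be closed, and take any subsequence along which $-\frac1n\log\pp(\rho^n\in F)$ has a finite limit $r$. The measure $\pp(\cdot\,|\,\rho^n\in F)$ has relative entropy $nr+o(n)$ with respect to $\pp$. By (F), under this measure the particles have additional drifts with $\ev\,\mathcal E(\Pi^n)\le r+o(1)$. By Lemma \ref{comp}, $\Pi^n$ has a limit point $\Pi$ in law, and $\ev\,\mathcal E(\Pi)\le r$. Almost surely, $\Pi$ lies in $\mathcal S_\lambda$ and its first marginal lies in $F$. Thus $\inf_FJ\le r$.

\medskip

\noindent\textit{Step 2. Reductions.} Fix $\gamma$ with $J(\gamma)<\infty$, an open set $G\ni\gamma$, and $\epsilon>0$. We shall prove
\begin{equation}\label{LB}
\liminf_{n\to\infty}\frac1n\log\pp(\rho^n\in G)\ge-J(\gamma)-2\epsilon.
\end{equation}
We may take $\epsilon<1/2$. The compact set $\{J\le J(\gamma)+1\}\setminus G$ does not contain $\gamma$. It is therefore disjoint from the closure of a neighborhood of $\gamma$ of the form
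\[
G'=\{\gamma':\ \text{the law of }(\omega(t_1),\ldots,\omega(t_\ell))\text{ under }\gamma'\text{ lies in }O\},
\]
where $0<t_1<\cdots<t_\ell=T$ and $O$ is weakly open. By Step 1, $\pp(\rho^n\in G'\setminus G)\le e^{-n(J(\gamma)+1)+o(n)}$. So we may assume $G=G'$. Membership in $G$ then also makes sense for laws on $\mathcal C_s$ with $s<t_1$.

Partition $\rr^d$ into finitely many cubes and the complement of their union. The \emph{label} $Z_t(\omega)$ is the list of the cells that contain the points $\omega(t_k)$ with $t_k\le t$. It is empty for $t<t_1$. If the cubes are small enough and cover a large enough region, then there is $\epsilon_0>0$ with the following property: a path law belongs to $G$ whenever the distribution of $Z_T$ under it is within $\epsilon_0$, in total variation, of that under $\gamma$. We fix such a partition.

Pass to a subsequence that realizes the lower limit in \eqref{LB}. By Lemma \ref{comp} with $c_i=0$, we may assume that $\rho^n$ converges in law to a limit concentrated on the closed set $\{J=0\}$. Fix $\gamma^0$ in the support of that limit. For every $s$ and $\delta>0$ we have $\liminf_n\pp(d_1(\rho^n(s),\gamma^0(s))<\delta)>0$. Hence, given $s$, there are $\delta_n\to0$ such that
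\begin{equation}\label{An}
A_n=\{d_1(\rho^n(s),\gamma^0(s))\le\delta_n\}\quad\text{satisfies}\quad\pp(A_n)\ge1/n\quad\text{for large }n.
\end{equation}
We shall leave the particles uncontrolled up to a small time $s$ and condition on $A_n$.

\medskip

\noindent\textit{Step 3. The target and its cost.} Let $\mu$ be the flow of $\gamma$ and let $Y$ have law $\gamma$. By (F), $Y$ is an $a_\mu$-process with drift $\beta=b_\mu+c^*$, where $\frac12\ev\int|c^*|^2_{a_\mu}\dd t\le J(\gamma)$. Call its Brownian motion $W$. Let $Y^0$ have law $\gamma^0=P^{\gamma^0}$, start at $Y(0)$, and be conditionally independent of $Y$ given $Y(0)$. Since $\lambda$ has a second moment, Gronwall's lemma shows that both processes have square integrable suprema and drifts.

Let $N\ge2$, $\tau\in(0,t_1)$ and $s=\tau/N$. On $[s,\tau]$, solve
\[
\dd D=\frac{a_\mu(t,Y+(\tau-t)D)^{1/2}-a_\mu(t,Y)^{1/2}}{\tau-t}\,\dd W,\qquad D(s)=\frac{Y^0(s)-Y(s)}{\tau-s}.
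\]
The coefficient is uniformly Lipschitz in $D$ and vanishes at $D=0$, so $\ev\sup|D|^2\le Cs/(\tau-s)^2$. Define
\[
\hat Y=Y^0\text{ on }[0,s],\qquad\hat Y=Y+(\tau-t)D\text{ on }[s,\tau],\qquad\hat Y=Y\text{ on }[\tau,T].
\]
Then $\hat Y$ is an $\alpha$-process for an admissible $\alpha$ that equals $a_\mu$ on $[s,T]$. Its drift $\hat\beta$ equals $\beta-D$ on $[s,\tau]$. With $C$ independent of $N$ and $\tau$, and $o(1)\to0$ as $\tau\to0$,
\begin{equation}\label{h}
h:=\tau+\ev\int_0^\tau|\hat\beta|^2\dd t\le\frac CN+o(1),\qquad\ev\sup_{t\le\tau}|\hat Y(t)-\hat Y(0)|^2\le C\tau.
\end{equation}

Let $q$ be the flow of $\hat Y$. For $t\ge s$ and a label $z$, let $q^z(t,\cdot)$ be the density of $\pp(Z_t(\hat Y)=z,\,\hat Y(t)\in\dd x)$, and put $v^z(t,x)=\ev[\hat\beta(t)\,|\,Z_t(\hat Y)=z,\,\hat Y(t)=x]$. For families $f=(f^z)$ write
\[
\|f\|^2=\sum_z\int_s^T\!\!\int|f^z|^2q^z\,\dd x\,\dd t.
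\]
Then $\|v\|<\infty$. There are finitely many labels, so Lemma \ref{Fish} gives $\nabla q^z=\xi^zq^z$ with $\|\xi\|<\infty$. On each of the intervals between consecutive times $s,t_1,\ldots,t_\ell$, It\^o's formula gives
\[
\partial_tq^z=\tfrac12\nabla^2\!:\!(a_\mu q^z)-\dv(v^zq^z)=-\dv(w^zq^z),\qquad w^z:=v^z-\tfrac12\dv a_\mu-\tfrac12a_\mu\xi^z.
\]
For an \emph{arbitrary} flow $m$ on $[s,T]$, define
\[
\beta^z_m=w^z+\tfrac12\dv a_m+\tfrac12a_m\xi^z.
\]
Reversing the last computation, we find on the same intervals
\begin{equation}\label{key}
\partial_tq^z=\tfrac12\nabla^2\!:\!(a_mq^z)-\dv(\beta_m^zq^z)\qquad\text{for every flow }m.
\end{equation}
The cost of replacing the drift $b_m$ by $\beta_m$ is
\[
\mathcal A(m)=\frac12\sum_z\int_s^T\!\!\int|\beta_m^z-b_m|^2_{a_m}\,q^z\,\dd x\,\dd t.
\]

We claim that $N$ and $\tau$ can be chosen so that
\begin{equation}\label{cost}
\mathcal A(q)\le J(\gamma)+\epsilon.
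\end{equation}
On $[\tau,T]$ we have $q=\mu$ and $\beta_q=v$, so this interval contributes at most $J(\gamma)$, by Jensen's inequality. On $[s,\tau]$ there is only the empty label, and $\beta_q=v+\frac12\dv(a_q-a_\mu)+\frac12(a_q-a_\mu)\xi$. This interval therefore contributes at most
\[
Ch+C\int_s^\tau\!\!\int|a_q-a_\mu|^2\,\frac{|\nabla q|^2}{q}\,\dd x\,\dd t.
\]
Write $q=q^A+q^{A^c}$ with $A=\{\sup_{t\le\tau}|\omega(t)|\le K\}$, and recall that $|\nabla q|^2/q$ is pointwise subadditive in $q$. The density $q^A$ vanishes for $|x|>K$, and $\pp(\hat Y\notin A)\le CK^{-2}$. By Lemma \ref{Fish}, the last display is at most
\[
C(1+\log N)\Big(\sup_{t\le\tau,\,|x|\le K}|a_q-a_\mu|^2+K^{-1}\Big)+C(h+\sqrt h).
\]
By \eqref{h}, both $q(t)$ and $\mu(t)$ tend to $\lambda$ as $\tau\to0$, uniformly in $t\le\tau$. So the supremum tends to $0$. Choosing $N$ large, then $K$ large, then $\tau$ small, we obtain \eqref{cost}. From now on $\hat Y$ is fixed, and $\nu=q(s)=\gamma^0(s)$.

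\medskip

\noindent\textit{Step 4. The controlled equation.} For any flow $m$ there is a law $Q^m$ on $\mathcal C_s$ with two properties: $\omega$ is an $a_m$-process with drift $\beta_m^{Z_t}(t,\omega(t))$, and for each $t$ the pair $(Z_t,\omega(t))$ has the same law as for $\hat Y$. Indeed, apply (S) to \eqref{key} on each interval and for each label of positive mass, after normalization. At the left endpoint of an interval, continue a path with label $z$ and position $x$ by the solution for $z$ conditioned to start at $x$. The next label is a function of $z$ and of the position at the right endpoint, so the second property follows by induction.

We now approximate $\beta_m$ by a bounded feedback. Let $M\ge1$. Let $\tilde w^z$, $\tilde\xi^z$ be bounded continuous functions of $(t,x)$ and let $\varrho$ be a smooth compactly supported probability density on $\rr^d$, all to be chosen below. Put
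\[
\tilde\beta_m^z=\tilde w^z+\tfrac12\,\varrho*\dv a_m+\tfrac12a_m\tilde\xi^z.
\]
Evaluating all functions at $(t,\omega(t))$ and $z=Z_t(\omega)$, define
\begin{gather*}
e(t)=1+|\omega(t)|^2+|m(t)|_1^2+|\tilde w|^2+|\tilde\xi|^2,\qquad\zeta=T\wedge\inf\Big\{t:\int_s^te\ge M\Big\},\\
\theta(t)=1\wedge\Big(M+1-\int_s^te\Big)^+,\qquad c(t,\omega,m)=\theta(t)\,(\tilde\beta_m-b_m).
\end{gather*}
Here $\theta=1$ up to $\zeta$, and $c(t,\omega,m)$ depends only on $\omega$ and $m$ up to time $t$. With $C$ depending only on $d$ and $L$, we have for all paths
\begin{equation}\label{energy}
|\tilde\beta_m|^2+|b_m|^2\le Ce,\qquad\int_s^\zeta e\le M,\qquad\int_\zeta^T\theta^2e\le\mathbf 1_{\{\zeta<T\}},\qquad\int_s^T|c|^2\le CM.
\end{equation}

Call $\pi\in\MM(\mathcal C_s)$ a \emph{controlled solution} if $\pi(s)=\nu$ and, with $m$ the flow of $\pi$, the canonical process is an $a_m$-process with drift $b_m+c(t,\omega,m)$ under $\pi$. Its cost is $\mathcal K(\pi)=\frac12\ev_\pi\int|c|^2_{a_m}\dd t$. By \eqref{energy} and Gronwall's lemma, the marginals of all controlled solutions have second moments at most $CM$. They therefore lie in a compact set $B_M\subset\MM(\rr^d)$ that does not depend on $\tilde w$, $\tilde\xi$, $\varrho$.

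By Assumption \ref{A2}, the uniformly bounded functions $\dv a(t,\cdot,\mu')$, with $t\in[s,T]$ and $\mu'\in B_M$, form a compact subset of $L^1_{\mathrm{loc}}$. Mollification converges uniformly on it. Since each $q(t)$ has a density, we can choose the approximations so that
\[
\|\tilde w-w\|+\|\tilde\xi-\xi\|+\|\tilde\beta_m-\beta_m\|\le M^{-2}\qquad\text{for all flows }m\text{ in }B_M.
\]

We claim that, for $M$ large,
\begin{equation}\label{claim}
\text{every controlled solution $\pi$ lies in $G$ and satisfies }\mathcal K(\pi)\le\mathcal A(q)+\epsilon.
\end{equation}
In the proof of this claim, constants do not depend on $M$ or $\pi$. Let $m$ be the flow of $\pi$. The laws $Q^m$ and $\pi$ have the same initial law and the same diffusion matrix, and up to $\zeta$ their drifts are $\beta_m$ and $\tilde\beta_m$. Since the labelled marginals of $Q^m$ are the $q^z$, Proposition \ref{Gir} gives $H(Q^m_\zeta\,|\,\pi_\zeta)\le C\|\tilde\beta_m-\beta_m\|^2$. By Pinsker's inequality,
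\begin{equation}\label{TV}
\|Q^m_\zeta-\pi_\zeta\|_{\mathrm{TV}}\le CM^{-2}.
\end{equation}
The variable $\int_s^\zeta|\tilde\beta_m|^2$ is a function of the stopped path and is at most $CM$. So \eqref{energy} and \eqref{TV} give
\[
\ev_\pi\int_s^T\theta^2|\tilde\beta_m|^2\dd t\le\|\tilde\beta_m\|^2+C/M+C\le C.
\]
The drift under $\pi$ is $\theta\tilde\beta_m+(1-\theta)b_m$. Gronwall's lemma now bounds the second moments of $m(t)$ uniformly in $M$. It follows that $\ev_{Q^m}\int_s^Te\le C$, and hence $Q^m(\zeta<T)\le C/M$. Together with \eqref{TV}, this yields
\begin{equation}\label{TV2}
\pi(\zeta<T)+\|Q^m-\pi\|_{\mathrm{TV}}\le C/M.
\end{equation}
The label $Z_T$ has the same law under $Q^m$ as under $\gamma$, so $\pi\in G$ for large $M$. Splitting the cost at $\zeta$ and using \eqref{energy}, \eqref{TV} and \eqref{TV2}, we also get
\[
\mathcal K(\pi)\le\frac12\,\ev_{Q^m}\int_s^\zeta|\tilde\beta_m-b_m|^2_{a_m}\dd t+C/M\le\mathcal A(m)+C/M.
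\]
Now let $M\to\infty$, with an arbitrary controlled solution for each $M$. By \eqref{TV2} and the moment bound, $m(t)\to q(t)$ in $\MM(\rr^d)$ for each $t$. Thus $a_m\to a_q$ and $b_m\to b_q$ pointwise, and $\dv a_m(t,\cdot)\to\dv a_q(t,\cdot)$ in $L^2(q(t))$ by Assumption \ref{A2}. Since $\|w\|$ and $\|\xi\|$ are finite, dominated convergence gives $\mathcal A(m)\to\mathcal A(q)$. This proves \eqref{claim}, and we fix such an $M$.

\medskip

\noindent\textit{Step 5. Change of measure.} Condition $\pp$ on the event $A_n$ of \eqref{An}, which is determined at time $s$. Then apply the Girsanov transformation that adds the drift $c(t,X_i,\rho^n(\cdot))$ to the $i$-th particle on $[s,T]$. Novikov's condition holds by \eqref{energy}. The resulting measure $\tilde\pp_n$ satisfies
\[
H(\tilde\pp_n\,|\,\pp)\le\log n+n\,\tilde\ev_n\mathcal E(\Pi^n),\qquad\mathcal E(\Pi^n)\le CM.
\]
By Lemma \ref{comp}, along a further subsequence $\Pi^n$ converges in law under $\tilde\pp_n$ to a random $\Pi\in\mathcal S_\nu$ with $\mathcal E(\Pi)\le CM$. By Lemma \ref{Fish}, with time shifted by $s$, each $\omega(t_k)$ has a density under $\Pi$, and so a.s.\ avoids the boundaries of the cells. The bounded maps
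\[
(\omega,m)\mapsto\int_s^\cdot c\,\dd t,\qquad(\omega,m)\mapsto\int_s^T|c|^2_{a_m}\dd t
\]
are continuous at every $(\omega,m)$ for which $\omega$ has this property. Hence the identity $\eta=\int_s^\cdot c\,\dd t$ passes from $\Pi^n$ to $\Pi$, so that the first marginal $\pi$ of $\Pi$ is a.s.\ a controlled solution. For the same reason, $\tilde\ev_n\mathcal E(\Pi^n)\to\ev\,\mathcal K(\pi)$. By \eqref{cost} and \eqref{claim},
\[
\tilde\pp_n(\rho^n\in G)\to1,\qquad\limsup_n\frac1nH(\tilde\pp_n\,|\,\pp)\le J(\gamma)+2\epsilon.
\]
The entropy inequality $\tilde\pp_n(E)\log(1/\pp(E))\le H(\tilde\pp_n|\pp)+\log2$, with $E=\{\rho^n\in G\}$, gives \eqref{LB}.
\end{proof}

\section{A Case Study}

We turn to Theorem \ref{CE}. Let $d=1$, $b=0$ and $X_i(0)=2\pi i/n$, so that $\lambda$ is uniform on $[0,2\pi]$. We shall take $a=1$ whenever $\mu$ is uniform modulo $2\pi$. Near such measures, $a$ will have ripples of small height but with slope of order one. These push the system away from uniformity at a speed of order one, however close to it the system is. A cutoff will switch the ripples off for a sparse set of values of $n$.

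Write $(\mu,f)=\int f\,\dd\mu$ and $\hat\mu(k)=\int e^{-\mathrm ikx}\dd\mu$ for $k\in\zz$, and set
\[
R(\mu)^2=\sum_{k\ne0}\frac{|\hat\mu(k)|^2}{k^2},\qquad E_p(\mu)=\sum_{0<|k|<2p}|\hat\mu(k)|^2.
\]
The Fej\'er kernel $\sum_{|k|<2n}(1-\frac{|k|}{2n})e^{\mathrm ik(x-y)}$ is nonnegative and equals $2n$ on the diagonal. If $\mu$ is the empirical measure of $n$ points, its integral against $\mu\otimes\mu$ is thus at least $2$. For such $\mu$ it follows that
\begin{equation}\label{floor}
E_n(\mu)\ge1,\qquad R(\mu)\ge\frac1{2n}.
\end{equation}

\subsection{The coefficient}

Fix a smooth $\chi:\rr\to[0,1]$ with compact support in $(-1,1)$ and $\sum_{j\in\zz}\chi(u-j)^2=1$. Fix $\epsilon\in(0,1/4]$ so small that
\begin{equation}\label{overlap}
\sum_{j\in\zz}\chi(u-j)\chi(u'-j)\ge\tfrac12\qquad\text{whenever }|u-u'|\le2\epsilon.
\end{equation}
The integers $N_j=3+\lfloor\exp(e^{(j-1)/\epsilon}/10)\rfloor$, $j\ge1$, are distinct and at least $4$. For $0<r<1/e$, put
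\[
u(r)=\epsilon\log\log(1/r),\qquad\psi_r(x)=\sum_{j\ge1}\chi(u(r)-j)\,\frac{\cos(N_jx)}{N_j},
\]
and put $\psi_r=0$ for $r=0$ and $r\ge1/e$. At most two terms of the sum are nonzero, and their frequencies satisfy $r^{-\kappa}\le N_j\le4r^{-1/10}$, where $\kappa=e^{-2/\epsilon}/10$. With primes denoting derivatives in $x$,
\begin{equation}\label{psi}
|\psi_r|\le\min(\tfrac12,2r^\kappa),\qquad|\psi_r'|\le2,\qquad|\psi_r''|\le8r^{-1/10},\qquad|\partial_r\psi_r|\le C/r.
\end{equation}
Let $n_l=2^{16^l}$ and $\varphi(y)=\min(1,y^+)$. We define
\begin{equation}\label{adef}
\begin{split}
\vartheta(\mu)&=1-\sup_{l\ge1}\varphi\big(2-n_l^{1/4}R(\mu)\big)\,\varphi\big(2E_{n_l}(\mu)-1\big),\\
a(x,\mu)&=1+\vartheta(\mu)\,\psi_{R(\mu)}(x).
\end{split}
\end{equation}

Clearly $a\in[1/2,3/2]$ and $|a'|\le2$. To check the H\"older continuity, let $\Delta=d_1(\mu,\nu)\le1$ and $r=\min(R(\mu),R(\nu))$. From $|\hat\mu(k)-\hat\nu(k)|\le\min(2,|k|\Delta)$ we get $|R(\mu)-R(\nu)|\le C\Delta^{1/2}$ and $|E_p(\mu)-E_p(\nu)|\le Cp^2\Delta$. Only the indices with $n_l\le(2/r)^4$ contribute to $\vartheta(\mu)$ and $\vartheta(\nu)$. By \eqref{psi},
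\[
|a(x,\mu)-a(x,\nu)|\le C\min\big(r^{-8}\Delta^{1/2},\,(r+\Delta^{1/2})^\kappa\big)\le C\Delta^{\kappa/32},
\]
where we use the first bound if $r\ge\Delta^{1/32}$ and the second otherwise. So Assumption \ref{A1} holds. Note also that $a'$ is jointly continuous on $\{R>0\}$, so that Assumption \ref{A2} can fail only at measures with $R=0$.

\subsection{Two subsequences}

Let $R_n^*=\sup_{t\le T}R(\rho^n(t))$ for the system \eqref{SDE} with the coefficient \eqref{adef}.

\begin{prop}\label{good}
Along $n=n_l$, we have $\pp(R_n^*<n^{-1/4})\to1$.
\end{prop}

\begin{proof}
By \eqref{floor}, $\vartheta(\rho^n(t))=0$ as long as $R(\rho^n(t))\le n^{-1/4}$. It is therefore enough to prove the statement for the empirical measures $\mu_t$ of the free particles $X_i(0)+W_i(t)$. For $0<|k|<n$, the coefficient $\hat\mu_t(k)$ has mean zero and is an average of $n$ independent variables of modulus one. Hoeffding's inequality gives $\pp(|\hat\mu_t(k)|>n^{-1/3})\le4e^{-n^{1/3}/4}$. Take a union bound over these $k$ and over a time grid of mesh $n^{-6}$. With probability tending to one, no $W_i$ oscillates by more than $n^{-2}$ on an interval of the grid. Hence, with probability tending to one, $|\hat\mu_t(k)|\le2n^{-1/3}$ for all these $k$ and all $t\le T$. In that case $R(\mu_t)^2\le16n^{-2/3}+4/n<n^{-1/2}$ for large $n$.
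\end{proof}

\begin{prop}\label{bad}
There are $\delta,c>0$ such that $\pp(R_n^*<\delta)\le e^{-cn}$ for $n=n_l^2$ and all large $l$.
\end{prop}

\begin{proof}
We construct a Lyapunov function on the set of configurations $(x_1,\ldots,x_n)$ whose empirical measure $\mu$ has $R=R(\mu)<\delta$. Throughout, $\delta$ is small, $n$ is large, and the constants $C$ depend on neither. We write $\mathcal G=\frac12\sum_ia(x_i,\mu)\partial_i^2$ for the generator and $\langle f\rangle$ for the mean of a $2\pi$-periodic function.

\medskip

\noindent\textit{Step 1. A smooth substitute for $R$.} Put
\[
\Gamma(x)=\sum_{k\ne0}\frac{e^{\mathrm ikx}}{k^2(1+k^2/n)},\quad g=\Gamma*\mu,\quad h=-g'',\quad U=(\mu,g),\quad S=(U+n^{-1/2})^{1/2}.
\]
The kernel $\Gamma$ is even and $C^2$. Since $\sum_{k\ne0}(n+k^2)^{-1}\le\pi n^{-1/2}$, we have $|\Gamma''(0)|\le\pi\sqrt n$ and $0\le R^2-U\le\pi n^{-1/2}$. With \eqref{floor}, this gives $R/2\le S\le2R^{1/4}$. For small $\delta$, it follows that $u(R),u(S)\ge1$ and $|u(R)-u(S)|\le2\epsilon$.

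The function $1+h$ is the convolution of $\mu$ with the periodization of $\pi\sqrt n\,e^{-\sqrt n|x|}$. So $h$ is Lipschitz and $h\ge-1$. Comparing Fourier coefficients, we find that for periodic Lipschitz $f$,
\begin{equation}\label{pair}
(\mu,f)=\langle f\rangle+\langle fh\rangle+n^{-1}\langle f'h'\rangle.
\end{equation}
Taking $f=(g')^2$ and integrating by parts,
\[
(\mu,(g')^2)=\langle(g')^2\rangle-n^{-1}\langle h^3\rangle\le\langle(g')^2\rangle+n^{-1}\langle h^2\rangle=U.
\]
Next take $f=ah$. By \eqref{floor} and \eqref{psi}, $|a''|\le8(2n)^{1/10}\le n/2$, so
\[
(\mu,ah)=\langle a'g'\rangle+\Big\langle\Big(a-\frac{a''}{2n}\Big)h^2\Big\rangle+n^{-1}\langle a(h')^2\rangle\ge-2S+\tfrac14\langle h^2\rangle.
\]
Now $\partial_iU=\frac2ng'(x_i)$ and $\mathcal GU=-(\mu,ah)+n^{-1}|\Gamma''(0)|(\mu,a)$, and the last term is at most $5S^2$. By concavity of the square root, $\mathcal GS\le\mathcal GU/(2S)$. We conclude that
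\begin{equation}\label{Sbounds}
\mathcal GS\le2-\frac{\langle h^2\rangle}{8S},\qquad\sum_i(\partial_iS)^2\le\frac1n.
\end{equation}

\medskip

\noindent\textit{Step 2. The Lyapunov function.} Let $\Phi(x_1,\ldots,x_n,r)=(\mu,\psi_r)$ and
\[
V=\Phi(x_1,\ldots,x_n,S)+S/100.
\]
We have $|\hat\mu(N_j)|/N_j\le R\le2S$, as well as $|\partial_ru|\le1/(r\log(1/r))$ and $|\partial_r^2u|\le C/r^2$. At $r=S$, this gives
\[
|\Phi|\le4S,\quad|\partial_r\Phi|\le\frac C{\log(1/S)}\le\frac1{200},\quad|\partial_r^2\Phi|\le\frac CS,\quad|\partial_i\Phi|\le\frac2n,\quad|\partial_i\partial_r\Phi|\le\frac C{nS}.
\]
By the chain rule, \eqref{Sbounds} and the Cauchy--Schwarz inequality, $|V|\le5S$, $\sum_i(\partial_iV)^2\le C/n$, and
\[
\mathcal GV\le\tfrac12(\mu,a\psi_S'')+\big(\tfrac1{100}+\partial_r\Phi\big)\mathcal GS+\frac C{nS}.
\]
The trigonometric polynomial $a\psi_S''$ has a bounded number of terms, whose frequencies and coefficients are at most $CR^{-1/10}$ in modulus. By \eqref{overlap}, its mean is
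\[
-\frac{\vartheta}2\sum_j\chi(u(R)-j)\chi(u(S)-j)\le-\frac\vartheta4.
\]
Since $|\hat\mu(k)|\le|k|R$ for $k\ne0$, we get $(\mu,a\psi_S'')\le-\vartheta/4+CR^{4/5}$. Also $nS\ge n^{3/4}$. Thus, for small $\delta$ and large $n$,
\begin{equation}\label{GV}
\mathcal GV\le-\frac\vartheta8-\frac{\langle h^2\rangle}{1600\,S}+\frac1{16}.
\end{equation}

We now use $n=n_l^2$. If $\vartheta<1$, then $R<2n_j^{-1/4}$ and $E_{n_j}(\mu)>1/2$ for some $j$. By \eqref{floor}, $R\ge1/(2n_l^2)\ge2n_{l+1}^{-1/4}$, so $j\le l$. For $|k|<2n_j$ we then have $1+k^2/n\le5$, whence $\langle h^2\rangle\ge E_{n_j}(\mu)/25>1/50$. For small $\delta$, the second term in \eqref{GV} is then at most $-1/8$. If instead $\vartheta=1$, the first term equals $-1/8$. In both cases, $\mathcal GV\le-1/16$.

\medskip

\noindent\textit{Step 3. Conclusion.} Let $\mathsf M$ be the martingale part of $V(X_1(t),\ldots,X_n(t))$, stopped when $R(\rho^n(t))$ reaches $\delta$. Its quadratic variation is at most $CT/n$. On $\{R_n^*<\delta\}$, It\^o's formula gives $\mathsf M(T)\ge T/16-20\delta^{1/4}\ge T/32$, provided $\delta$ is small enough. By the exponential martingale inequality, this has probability at most $e^{-cn}$.
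\end{proof}

\begin{proof}[Proof of Theorem \ref{CE}]
The map $\gamma\mapsto\sup_tR(\gamma(t))$ is continuous, both on $\mathcal X$ and on the space of flows. Let $F$ be the closed set where it is at most $\delta/2$, and $G\supset F$ the open set where it is less than $\delta$. A large deviation principle with any rate function $\tilde J$ would give
\[
\limsup_{n\to\infty}\frac1n\log\pp(\rho^n\in F)\le-\inf_F\tilde J\le-\inf_G\tilde J\le\liminf_{n\to\infty}\frac1n\log\pp(\rho^n\in G).
\]
The left side is $0$ by Proposition \ref{good}, while the right side is at most $-c$ by Proposition \ref{bad}.
\end{proof}

\end{document}
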